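# The quantum Fermi-Pasta-Ulam paradox in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigorous form of the Fermi-Pasta-Ulam (FPU) paradox is established for the quantum β-model, far from equilibrium and uniformly in the number of particles. The initial state is a random-phase packet of phonons with an arbitrary smooth profile in the upper half of the spectrum. If λ is the dimensionless nonlinearity, the packet keeps its shape up to times $\lambda^{-2+\delta}$, for any δ>0. During this time the energy per particle passed to the other modes remains $O(\lambda^{2-\delta})$. The relation to the stochasticity borders and to the known bounds for the classical chain is discussed.

## I. Introduction

The aim of this paper is to prove that the slow energy sharing found by FPU [1] survives both quantization and the thermodynamic limit. We work with the full quantum β-model, without the narrow packet approximation and without any statistical closure.

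The classical estimates are reviewed by Berman and Izrailev [2]. For a group of Δk optical modes, the overlap criterion of Izrailev and Chirikov [3] places the stochasticity border at $\beta\epsilon\sim\Delta k/N^2$, where ε is the energy per particle. Berman and Kolovsky [4] found that the narrow packet approximation fails at $\beta\epsilon\sim1/N$, and Ref. [2] suggests this value as the border of equipartition among all modes. In the quantum version of that approximation, an instability was reported for any coupling [2,5]. Later estimates of the quantum chaos border are given in Ref. [6].

These arguments are heuristic, and the two classical borders vanish as $N\to\infty$. They leave open how long a packet lasts at fixed ε. The nonlinearity becomes noticeable after a time $1/\beta\epsilon$, whereas four-phonon collisions are expected to act on the kinetic time $(\beta\epsilon)^{-2}$ [7].

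The rigorous results known to us concern the classical chain (see the survey [8]). In the thermodynamic limit, packet energies and Toda integrals are almost conserved up to times of order $\epsilon^{-1}$, but only for data drawn from the Gibbs measure [9,10]. Bambusi and Ponno [11] treat packets out of equilibrium, at small *total* energy. The closest result is due to Vassilev and Wu [12]. For general smooth random-phase data they control the spectrum almost up to the time $\min(N,(\beta\epsilon)^{-4/3})$, with N a fixed power of the inverse coupling. For the status of the corresponding quantum problem, see Ref. [13].

Here we reach the exponent 2−δ for the quantum chain, out of equilibrium and with no upper bound on N. The packet has to lie in the upper half of the spectrum, where two excited phonons cannot undergo an umklapp collision. This fact allows us to construct the evolving state on a ring only slightly longer than the distance travelled by sound. The result is then transferred to rings of arbitrary length.

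Several tools are borrowed. The doubling of the degrees of freedom is due to Araki and Woods [14], and its dynamical use follows Ref. [15]. Bounding a Dyson series by its first term, through a dyadic splitting of the time integrals, is an idea we take from Black, Drogin and Hernández [16]. The propagation estimate is of the Lieb-Robinson type [17], and the control of large amplitudes by the energy is in the spirit of Ref. [18]. The versions needed here are proved below.

## II. The quantum FPU model

Consider a ring of N particles with zero total momentum and Hamiltonian
$$\sum_n\Big(\frac{p_n^2}{2}+\frac{r_n^2}{2}+\frac{\beta r_n^4}{4}\Big),\qquad r_n=x_{n+1}-x_n,\quad \beta>0 .$$
It is convenient to arrange stretches and momenta on one ring of 2N sites,
$$r_n=\hbar^{1/2}\kappa^{-1/4}u_{2n},\qquad p_n=\hbar^{1/2}\kappa^{1/4}u_{2n-1}.$$
Then $[u_m,u_{m+1}]=i$, and fields at non-neighboring sites commute.

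Put $\omega(\theta)=2\sin\theta$. The packet is described by an even function $\nu(\theta)\ge0$ on the circle, for which we assume that
$$\sqrt\nu\ \text{ is smooth},\qquad \operatorname{supp}\nu\subset\{\theta:\ |\omega(\theta)|>\sqrt2\}. \tag{1}$$
Let $n=|\omega|(\nu+\frac12)$ and $\sigma=\int n\,d\theta/2\pi$. We take for κ the self-consistent spring constant, $\kappa=1+3\hbar\beta\sigma\kappa^{-1/2}$, and set $\lambda=\hbar\beta\kappa^{-3/2}$. Measuring energy in units of $\hbar\kappa^{1/2}$ and time in units of $\kappa^{-1/2}$, one has exactly
$$H=\sum_mh_m(u_m)=\frac12\sum_mu_m^2+\lambda\sum_{m\ \rm even}W(u_m),\qquad W(u)=\frac{u^4-6\sigma u^2}{4}. \tag{2}$$
The equations of motion are $\dot u_m=h'_{m+1}(u_{m+1})-h'_{m-1}(u_{m-1})$.

For $\theta=\pi j/N$, let $\hat u_\theta=(2N)^{-1/2}\sum_mu_me^{-im\theta}$ and $E_\theta=\frac12\{\hat u_\theta,\hat u_\theta^\dagger\}$. For $0<\theta<\pi$ the operator $E_\theta=E_{-\theta}$ is the energy of the normal mode with wave number $k=2\theta$. Thus condition (1) allows the whole interval $\pi/2<k<3\pi/2$ around the highest mode $k=\pi$.

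In the initial state $\rho_{2N}$ the modes are independent, with random phases and geometric occupation numbers of mean ν(θ). This is the centered Gaussian state with $\langle E_\theta\rangle=n(\theta)$. Its energy per particle satisfies $\beta\epsilon=\sigma\lambda(1+O(\lambda))$. For a smooth even function g we follow the quantity
$$\mathcal E_g(t)=\frac1{2N}\sum_\theta g(\theta)\langle E_\theta\rangle_t .$$

**Theorem.** *Fix ν satisfying (1), g, and $0<\delta<1$. There are $C,\lambda_0>0$ such that for all $\lambda\le\lambda_0$, all $N\ge\lambda^{-2}$ and all $0\le t\le T:=\lambda^{-2+\delta}$,*
$$|\mathcal E_g(t)-\mathcal E_g(0)|\le C\lambda^{1-\delta/2}. \tag{3}$$
*If g vanishes on the support of ν, then*
$$|\mathcal E_g(t)-\mathcal E_g(0)|\le C\lambda^{2-\delta}. \tag{4}$$

The modes outside the packet start in their ground states, so their energy changes are nonnegative and cannot cancel. Hence Eq. (4) bounds the total excitation energy per particle outside any fixed neighborhood of the packet.

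The proof uses two even integers $w\approx\lambda^{-2+3\delta/4}$ and $\ell\approx\lambda^{-2+\delta/2}$, so that $T\ll w\ll\ell\le2N$. Constants implied by ≲ are independent of λ, N and t. An error is called *negligible* if it is $O(\lambda^p)$ for any prescribed p, once the truncation parameters introduced below are fixed suitably.

## III. Resonances

### Doubling of the degrees of freedom

In this section and the next, the Hamiltonian (2) is placed on a ring of ℓ sites, with initial state $\rho_\ell$. Introduce Bose operators $b_\theta$ for $\theta\in(2\pi/\ell)\mathbb Z$ modulo 2π, $\theta\ne0,\pi$. Put $f=(n+\omega/2)^{1/2}$, so that $f^2=|\omega|(1+\nu)$ for ω>0 and $f^2=|\omega|\nu$ for ω<0. Define
$$u_m=\ell^{-1/2}\sum_\theta f(\theta)\big(e^{im\theta}b_\theta^\dagger+e^{-im\theta}b_\theta\big),$$
and define $\tilde u_m$ in the same way with $f(-\theta)$ in place of $f(\theta)$.

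The $u_m$ have the required commutators, and their state in the Fock vacuum is $\rho_\ell$. They commute with all $\tilde u_{m'}$. Their evolution is therefore generated by
$$\mathcal L=H(u)-H(\tilde u)=\mathcal L_0+\lambda\mathcal L_1,\qquad \mathcal L_0=\sum_\theta\omega(\theta)b_\theta^\dagger b_\theta .$$
Normal ordering gives $\mathcal L_1=A_0+\dots+A_4+D$, where
$$A_a=\frac1{8\ell}\binom4a\sum K\,b^\dagger_{\theta_1}\cdots b^\dagger_{\theta_a}b_{\theta_{a+1}}\cdots b_{\theta_4},\qquad K=\prod_if(\theta_i)-\prod_if(-\theta_i).$$
The sum is restricted by $\theta_1+\dots+\theta_a\equiv\theta_{a+1}+\dots+\theta_4$ modulo π. The remaining term is
$$D=\tfrac32(\sigma_\ell-\sigma)\sum_{m\ \rm even}({:}u_m^2{:}-{:}\tilde u_m^2{:}),\qquad \sigma_\ell=\rho_\ell(u_m^2)=\sigma+O(1/\ell).$$

We write $\omega_i=\omega(\theta_i)$. The symbol Ω denotes the sum of the created frequencies minus the sum of the annihilated ones. We shall often use
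$$\omega_1+\omega_2=4\sin\tfrac{\theta_1+\theta_2}2\cos\tfrac{\theta_1-\theta_2}2 \tag{5}$$
and
$$f\lesssim|\omega|^{1/2},\qquad f(\theta)\,|f(P-\theta)-f(-\theta)|\lesssim|\sin(P/2)|. \tag{6}$$
To check the last bound, take $|P|\le\pi$. If $|\omega(\theta)|\ge4|P|$, it follows from $|f'|\lesssim|\omega|^{-1/2}$. Otherwise all the values of f involved are $O(|P|^{1/2})$.

### Absence of collisions

Only $A_4$ and the small term D act on the vacuum. The following property of $A_4$ is the one place where the position of the packet matters.

**Lemma 1.** *If $\theta_1+\dots+\theta_4\equiv0$ modulo π, then $|K|\lesssim|\Omega|$, where $\Omega=\omega_1+\dots+\omega_4$.*

*Proof.* Both K and Ω are symmetric, and both change sign when all $\theta_i$ do. There are three cases.

(i) All $\omega_i$ have the same sign. Then $|K|\lesssim\prod|\omega_i|^{1/2}\lesssim|\Omega|$.

(ii) $\omega_1\ge\omega_2\ge\omega_3>0>\omega_4$. Since $|\omega_4|=2|\sin(\theta_1+\theta_2+\theta_3)|$, we have
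$$|\omega_4|\le\omega_1+|\cos\theta_1|(\omega_2+\omega_3).$$
If $K\ne0$, at least one $\theta_i$ is in the packet, and so $\omega_1\ge\sqrt2/3$. Consequently
$$\Omega\ge(1-|\cos\theta_1|)(\omega_2+\omega_3)\gtrsim(\omega_2\omega_3)^{1/2}\gtrsim|K|.$$

(iii) $\omega_1,\omega_2>0>\omega_3,\omega_4$. If $K\neq0$, one of the two pairs lies in the packet. We may assume it is the first, so that $\omega_1+\omega_2\ge2\sqrt2+c$ with a fixed c>0. By Eq. (5), $s=|\sin\frac{\theta_1+\theta_2}2|>1/\sqrt2$.

If $\sum\theta_i\equiv\pi$ modulo 2π, then $|\omega_3+\omega_4|\le4\sqrt{1-s^2}<2\sqrt2$, and $\Omega\ge c$.

If $\sum\theta_i\equiv0$ modulo 2π, then
$$|\Omega|=8s\,\big|\sin\tfrac{\theta_1+\theta_3}2\sin\tfrac{\theta_2+\theta_3}2\big|.$$
It suffices to consider $|\Omega|\le1/4$, in which case all $|\omega_i|\ge1/2$. We may then replace f by a smooth function that agrees with it for $|\omega|\ge1/2$. The resulting K is smooth in the coordinates $(\theta_1+\theta_3,\theta_2+\theta_3,\theta_3)$. It vanishes when either of the first two is zero, because the set $\{\theta_i\}$ is then invariant under a change of sign. Hence it is bounded by a constant times the product of the two sines. ∎

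### Sums over resonances

For a time interval I of length τ, one has $|\int_Ie^{it\Omega}dt|\le3\Delta(\Omega)$, where $\Delta(x)=\tau/(1+\tau|x|)$.

**Lemma 2.** *Let $1\le\tau\le\ell$ and $\mu=\max_{i\le3}|\sin\theta_i|$. Uniformly in P and in the real number y,*
$$\frac1\ell\sum_{\theta_1+\theta_2=P}\Delta(\omega_1+\omega_2-y)\lesssim\Big(\frac{\tau}{|\sin(P/2)|}\Big)^{1/2}, \tag{7}$$
$$\frac1{\ell^2}\sum_{\theta_1+\theta_2+\theta_3=P}\mu\,\Delta(\omega_1+\omega_2+\omega_3-y)^2\lesssim\tau\log\ell . \tag{8}$$

*Proof.* Since τ≤ℓ, the function Δ varies by a bounded factor over a cell of the grid. The variation of μ over a cell contributes $O(\tau^2/\ell)=O(\tau)$. We may thus replace the sums by integrals.

The set of $x\in[0,2\pi]$ with $|a\cos x-y|\le\gamma$ has measure $O(\sqrt{\gamma/|a|})$. Using Eq. (5) and summing over $\gamma=2^j/\tau$, we obtain Eq. (7).

For Eq. (8), regard $\Phi=\omega_1+\omega_2+\omega_3$ as a function of $(\theta_1,\theta_2)$. Its derivatives are $2(\cos\theta_j-\cos\theta_3)$, $j=1,2$. Choose i with $|\sin\theta_i|=\mu$. For $j\ne i$,
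$$2\big|\sin\tfrac{\theta_j+\theta_i}2\sin\tfrac{\theta_j-\theta_i}2\big|=|\cos\theta_j-\cos\theta_i|\le|\nabla\Phi|.$$
The moduli of the two sines add up to at least μ. Therefore $\theta_j=\pm\theta_i+O(|\nabla\Phi|/\mu)$.

Together with $\sum\theta_j=P$, this places $(\theta_1,\theta_2,\theta_3)$ within $O(|\nabla\Phi|/\mu)$ of one of at most six points. These are the permutations of $(P,P,-P)$ and the points $(\theta,\theta,\theta)$ with $3\theta\equiv P$. If ϱ is the distance to this set, we have shown that $\mu\varrho\lesssim|\nabla\Phi|$.

The region $\varrho\le\tau^{-1/2}$ contributes O(τ). Split each dyadic shell in ϱ according to which derivative $\partial_j\Phi$ is larger. There $\mu\lesssim|\partial_j\Phi|/\varrho$, and the other variable ranges over a set of measure O(ϱ). As a function of $\theta_j$, Φ is constant or takes each value at most twice. Hence $\int|\partial_j\Phi|\,\Delta(\Phi-y)^2d\theta_j\lesssim\tau$. Each of the $O(\log\ell)$ shells thus contributes O(τ). ∎

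## IV. Perturbative approach

In this section operator norms refer to vectors with a bounded number of quanta, and constants may depend on that number. On such vectors, a normal-ordered monomial is bounded by a constant times the norm of its kernel, viewed as a matrix from the annihilated to the created variables. If it only creates or only annihilates, this is the ℓ²-norm of the kernel. We write $Y(t)=e^{it\mathcal L_0}Ye^{-it\mathcal L_0}$.

Call a monomial of degree $d\ge2$ *regular* if it conserves momentum modulo π and its kernel is $O(\ell^{1-d/2})$. By Schur's test, its norm is O(1) if it both creates and annihilates quanta, and $O(\sqrt\ell)$ otherwise. The commutator of two regular monomials is a finite sum of regular monomials and a constant. Indeed, contracting $q\ge1$ pairs of operators leaves q−1 free momentum sums. All $A_a$ are regular, and so is ℓD.

**Lemma 3.** *Let $Y_1=A_1+A_2+A_3+D$. For $|I|=\tau\le\ell$,*
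$$\Big\|\int_IY_1(t)\,dt\Big\|\lesssim\tau^{1/2}\log\ell .$$

*Proof.* For τ≤1 use $\|Y_1\|\lesssim1$. Let τ≥1. The term D contributes $O(\tau\ell^{-1/2})$. For $A_3$ we have $K^2\lesssim\mu$, with μ formed from the three created momenta. Their sum determines the annihilated momentum modulo π, so the claim follows from Eq. (8). The operator $A_1$ is the adjoint of $A_3$.

The kernel of $A_2$ splits into blocks with fixed $P=\theta_1+\theta_2$ and $P'=\theta_3+\theta_4\in\{P,P+\pi\}$. Put $s=|\sin(P/2)|$ and $s'=|\sin(P'/2)|$. We claim that
$$|K|\,\Delta(\Omega)\lesssim1+\min(s,s')\,\Delta(\Omega).$$
If $P'=P$, Eq. (6) gives $|K|\lesssim s$. If $P'=P+\pi$, assume by symmetry that $s'\le s$. Then $|\omega_3+\omega_4|\le4s'$. Also $\omega_2=2\sin(\theta_1-P')$, so that $|\omega_1-\omega_2|\le4s'$. Hence $|K|\lesssim|\omega_1|+|\omega_2|\le|\Omega|+4s'$, which proves the claim.

By Schur's test and Eq. (7), each block has norm at most of order
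$$1+\min(s,s')\,(\tau/s)^{1/4}(\tau/s')^{1/4}\lesssim\tau^{1/2}.\qquad∎$$

The terms $A_0$ and $A_4$ are larger, because their norm grows with the length of the ring. We remove them by a canonical transformation. Let $B^\dagger$ be obtained from $A_4$ by replacing K with K/Ω, taken as zero when Ω=0. By Lemma 1, $S=B^\dagger-B$ is a sum of regular monomials. Moreover $[\mathcal L_0,S]=A_0+A_4$. As formal power series in λ,
$$e^{\lambda S}\mathcal Le^{-\lambda S}=\mathcal L_0+\lambda Y_1+\sum_{j\ge2}\lambda^jY_j, \tag{9}$$
where each $Y_j$ is a finite sum of regular monomials and possibly a constant.

The reflection $b_\theta\to b_{-\theta}$ reverses the signs of $\mathcal L_0$ and $\mathcal L_1$ and preserves S. It therefore reverses the sign of every $Y_j$. It follows that $Y_j$ contains no constant and no terms $b^\dagger_\theta b^\dagger_{-\theta}$ or $b_\theta b_{-\theta}$, since these are invariant under the reflection.

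We now show that for each j and $|I|=\tau\le\ell$,
$$\|Y_j\|\lesssim\ell^{(j-1)/2},\qquad\Big\|\int_IY_j(t)\,dt\Big\|\lesssim\ell^{(j-1)/2}\tau^{1/2}\log\ell. \tag{10}$$
The first bound follows from regularity, and it implies the second for τ≤1. The case j=1 is Lemma 3. For $j\ge3$ it suffices to use $\tau\sqrt\ell\le\ell\,\tau^{1/2}$. The monomials of $Y_2$ that both create and annihilate contribute O(τ), which is also sufficient.

The remaining monomials of $Y_2$ have degree 2, 4 or 6. In degree 2, only the pairs $(\theta,\pi-\theta)$ are left, and the squared norm is at most of order $\sum_\theta\Delta(2\omega(\theta))^2\lesssim\ell\tau$.

In degree d=4 or 6, the squared norm is at most of order $\ell^{2-d}\sum\Delta(\Omega)^2$. Sum first over three momenta with fixed total P. Since $\mu\ge|\sin P|/3$, Eq. (8) bounds this sum by a constant times
$$\ell^2\min\big(\tau^2,\ \tau\log\ell/|\sin P|\big).$$
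As the other d−3 momenta vary, P is uniformly distributed. The squared norm is thus $O(\ell\tau\log^2\ell)$, and Eq. (10) follows.

**Proposition 4.** *Let φ be a unit vector with at most d quanta. Let $\varphi^M(t)=\sum_{j\le M}\lambda^j\varphi_j(t)$ be the Dyson expansion of $e^{-it\mathcal L}\varphi$ to order M. For $0\le t\le T$ it has at most d+4M quanta and norm O(1), and*
$$\|(i\partial_t-\mathcal L)\varphi^M(t)\|\lesssim(\lambda\sqrt\ell)^{M+1}(\log\ell)^{C}.$$

Since $\lambda\sqrt\ell\approx\lambda^{\delta/4}$, this residual is negligible for large M.

*Proof.* Consider time-ordered integrals of k factors $\ell^{-(j-1)/2}Y_j(t)$, with $j\le M$. Let $a_k(\tau)$ be the supremum of their norms over intervals of length τ. By Eq. (10), $a_1(\tau)\lesssim\tau^{1/2}\log\ell$, and $a_k(\tau)\lesssim\tau^k$ for τ≤1. Splitting an interval into halves gives
$$a_k(2\tau)\le2a_k(\tau)+\sum_{0<i<k}a_i(\tau)a_{k-i}(\tau).$$
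For $k\ge2$, divide by $(2\tau)^{k/2}$ and use $2\le2^{k/2}$. Summing over $O(\log\ell)$ doublings, we obtain by induction on k that $a_k(\tau)\lesssim\tau^{k/2}(\log\ell)^{C_k}$.

The formal series for $e^{-it\mathcal L}$ is the product of $e^{-\lambda S}$, the evolution generated by (9), and $e^{\lambda S}$. Since $\|S\|\lesssim\sqrt\ell$ and t≤ℓ, it follows that $\|\varphi_j(t)\|\lesssim\ell^{j/2}(\log\ell)^C$. Finally, the residual equals $-\lambda^{M+1}\mathcal L_1\varphi_M$, and $\|\mathcal L_1\|\lesssim\sqrt\ell$. ∎

## V. Thermodynamic limit

### Comparison of initial states

The zero-point correlations decay slowly, so the two rings differ noticeably even on a short arc. This difference can be expressed through a bounded number of quanta. Let $J_L$ denote the arc $|m|\le L$, with L even, and write $u(\xi)=\sum\xi_mu_m$.

**Lemma 5.** *Fix q. There is a complex measure Π of total variation O(1), on pairs of unit vectors of the short ring with at most 2q quanta, such that*
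$$\rho_{2N}(B)=\int\langle\varphi,B\varphi'\rangle\,d\Pi+O\big((w/\ell)^{2q}\|B\|\big)$$
*for every bounded operator B in the algebra of $J_w$.*

*Proof.* By Poisson summation, the symmetrized covariance on the short ring is $\sum_jc(x+j\ell)$, and similarly on the long ring. Here
$$c(x)=\int n(\theta)\cos x\theta\,\frac{d\theta}{2\pi}=\frac{2\cdot\mathbf 1_{x\ \rm even}}{\pi(1-x^2)}+c_\nu(x),$$
and $c_\nu$ decays faster than any power.

Consider the terms with $j\ne0$. Their first part is $\mathbf 1_{x\ \rm even}$ times a smooth function whose k-th derivative is $O(\ell^{-2-k})$ for $|x|\le\ell/2$. After a smooth cutoff at scale ℓ, its Fourier transform has $L^1$-norm $O(\ell^{-2})$. Their second part is smaller than any power of 1/ℓ on $|x|\le2w$. The same bounds hold for the long ring.

The difference of the two covariances on $J_w$ is therefore
$$\int\cos\big(\zeta(m-m')\big)\,d\mathfrak m(\zeta),$$
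where 𝔪 is a real measure of total variation $O(\ell^{-2})$.

For a sequence $|\gamma_m|\le1$, solve $\xi_{m+1}-\xi_{m-1}=\gamma_m$ on $J_w$ with $\xi_0=\xi_1=0$. Continue ξ linearly to zero on each sublattice, inside $J_{3w}$. Then $\partial_\gamma=i[u(\xi),\,\cdot\,]$ satisfies $\partial_\gamma u_m=\gamma_m$ on $J_w$. Since $n\lesssim|\omega|$, the Cauchy-Schwarz inequality shows that on either ring
$$\langle u(\xi)^2\rangle\lesssim\|\xi\|_2\,\|(\xi_{m+1}-\xi_{m-1})_m\|_2\lesssim w^2.$$

Let $\rho^z$, $0\le z\le1$, be the Gaussian state on $J_{3w}$ whose covariance interpolates linearly from $\rho_\ell$ to $\rho_{2N}$. Define
$$\mathcal D=\frac12\int\big(\partial_{\cos\zeta m}^2+\partial_{\sin\zeta m}^2\big)\,d\mathfrak m(\zeta).$$
For exponentials of fields on $J_w$, direct computation gives $\partial_z^k\rho^z(B)=\rho^z(\mathcal D^kB)$.

Expand the commutators and let the fields act on the state. By Wick's theorem and Cauchy-Schwarz, $B\mapsto\rho^z(\mathcal D^kB)$ is a normal functional of norm $O((w/\ell)^{2k})$. Hence Taylor's formula in z, with remainder of order q, extends to all bounded B. At z=0, each term is an integral of matrix elements of B between products of at most 2q fields applied to the vacuum. This defines Π. ∎

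The error in Lemma 5 is negligible for large q. We can now define our approximation to the state at time t:
$$F_t(A)=\int\langle\varphi^M(t),A\,\varphi'^M(t)\rangle\,d\Pi. \tag{11}$$
It involves only vectors of norm O(1) with a bounded number of quanta. On such vectors every fixed power of a field $u_m$ has norm O(1).

### Propagation of perturbations

Let χ be a smooth function with values in [0,1], equal to 1 on [−1,1] and supported in [−2,2]. For $R\ge1$ put $W_R(u)=W(u)\chi(u/R)$.

We use *test operators* $A=\int e^{iyX}da(y)$. Here $X=\xi u_m+\xi'u_{m'}$ with $|\xi|,|\xi'|\le1$ and $|m|,|m'|\le2T$, and $\int(1+|y|)\,d|a|\lesssim1$. Let $A_L^R(t)$ be the Heisenberg evolution of A under the Hamiltonian (2) restricted to $J_L$, with $W_R$ in place of W. It belongs to the algebra of the arc and does not depend on the surrounding ring.

If the ring has at most 2L+4 sites, we let $J_L$ be the whole ring. The boundary terms below are then absent. Mixed states are represented by vectors as in Sec. III. All the evolutions used preserve the Schwartz space, which justifies the differentiations.

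**Lemma 6.** *Let $v=(1+\lambda R^2)^{1/2}$ and $L\ge\lambda^{-\delta/8}vT$. Consider a ring with bond potential U in place of W. Suppose that $\Psi(s)$ and $\Psi'(s)$, $0\le s\le t\le T$, have norm O(1) and solve its Schrödinger equation up to residuals of norm at most $\eta_1$. Suppose also that both satisfy*
$$\|u_{\pm(L+1)}\Psi\|\lesssim1,\qquad\|(U-W_R)(u_m)\Psi\|\le\eta_2\quad(m\in J_L\text{ even}).$$
*Then, up to a negligible error,*
$$\langle\Psi(t),A\Psi'(t)\rangle=\langle\Psi(0),A_L^R(t)\Psi'(0)\rangle+O\big(T(\eta_1+L\eta_2)\big).$$

*Proof.* The norms $\gamma_m(s)=\|[u_m,A_L^R(s)]\|$ are finite, because the evolved fields differ from the harmonic ones by bounded operators. By scaling, $\int y^2|\widehat{W_R}(y)|dy\lesssim R^2$. Hence $\|[W_R'(u),A]\|\lesssim R^2\|[u,A]\|$.

The equations of motion then bound the growth rate of $\gamma_m$ by $\gamma_{m-1}+\gamma_{m+1}$ for even m, and by $Cv^2(\gamma_{m-1}+\gamma_{m+1})$ for odd m. Multiply the even $\gamma_m$ by v and apply Gronwall's inequality with the weight $e^{|m|}$. This gives $\gamma_{\pm(L+1)}\lesssim ve^{CvT-L}$, which is smaller than any power of λ.

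Now differentiate $\langle\Psi(s),A_L^R(t-s)\Psi'(s)\rangle$ in s. The residuals and the difference of the bond potentials in $J_L$ give the stated error. Outside $J_L$, only the terms $u_{\pm(L+1)}^2/2$ fail to commute with $A_L^R$. Their contribution is $O(\gamma_{\pm(L+1)})$. ∎

**Proposition 7.** *For every test operator A and $0\le t\le T$, the difference $\langle A\rangle_t-F_t(A)$ is negligible, uniformly in N.*

*Proof.* We first consider the long ring with the bond potential $W_{R_0}$, where $R_0=\lambda^{-1/2}$. Denote its averages by $\langle\cdot\rangle_t^0$. Both this evolution and the true one conserve energy and commute with the shift by two sites. For small λ it follows that, at all times,
$$\langle u_m^2\rangle_t^0\lesssim1,\qquad\langle u_m^2\rangle_t\lesssim1,\qquad\lambda\langle u_{2m}^4\rangle_t\lesssim1. \tag{12}$$

Take L=w and $R=R_0$, so that v=O(1). Up to negligible errors,
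$$\langle A\rangle_t^0=\rho_{2N}\big(A_w^{R_0}(t)\big)=\int\langle\varphi,A_w^{R_0}(t)\varphi'\rangle\,d\Pi=F_t(A). \tag{13}$$
The first equality is Lemma 6 on the long ring, and the second is Lemma 5. The third is Lemma 6 on the short ring, applied to $\varphi^M$ and $\varphi'^M$. There $\eta_1$ is negligible by Proposition 4. So is $\eta_2$, because $|W-W_{R_0}|\lesssim R_0^{-k}|u|^{k+4}$ for every k.

Apply Eq. (13) to $A=1-\chi(2u_0/R_0)$. It shows that, for the cut-off evolution, the probability of $|u_m|>R_0$ at any given even site is negligible.

It remains to remove the cutoff. Fix p, and take $R=\lambda^{-2p-6}$ and $L\approx\lambda^{-2}R$. Since $|W_{R_0}-W_R|\lesssim R^4\,\mathbf 1_{|u|>R_0}$, the probability bound just obtained and Lemma 6 give
$$\langle A\rangle_t^0=\rho_{2N}\big(A_L^R(t)\big)+O(\lambda^p), \tag{14}$$
provided M and q are large enough.

For the true evolution $\Psi(s)$, introduce
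$$\Theta=\chi\Big(2R^{-4}\sum_{m\in J_L\ \rm even}u_m^4\Big).$$
Then $(W-W_R)(u_m)\Theta=0$ for all even $m\in J_L$. By Eq. (12), $\|(1-\Theta)\Psi\|^2\lesssim L/(\lambda R^4)$.

On the support of Θ we have $\sum u_m^4\le R^4$, the sum being the one in the definition of Θ. Thus the gradient of Θ has Euclidean norm O(1/R), and the second derivatives in $[H,\Theta]$ sum to $O(\sqrt L/R^2)$. Together with Eq. (12), this gives $\|[H,\Theta]\Psi\|\lesssim\sqrt L/R$.

Lemma 6 therefore applies to ΘΨ, with $\eta_2=0$ and $T\eta_1\lesssim\lambda^{-3}R^{-1/2}=\lambda^p$. We conclude that
$$\langle A\rangle_t=\rho_{2N}\big(A_L^R(t)\big)+O(\lambda^p).$$
Comparison with Eqs. (13) and (14) completes the proof. ∎

## VI. Energy sharing

### Second moments

The mode energies are unbounded operators, so Proposition 7 has to be extended. In this subsection all equalities and inequalities between averages hold up to negligible errors.

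Let X be $u_m$ or $u_m\pm u_{m'}$, with $|m|,|m'|\le2T$. The bounded operator $Z=2y^{-2}(1-\cos yX)$ satisfies
$$0\le X^2-Z\le y^2X^4,\qquad0\le X^4-Z^2\le y^2X^6.$$
Taking y to be a high power of λ and using Proposition 7, we obtain
$$\langle X^2\rangle_t\ge\operatorname{Re}F_t(X^2),\qquad\langle X^4\rangle_t\ge\operatorname{Re}F_t(X^4). \tag{15}$$

The opposite inequalities come from energy conservation. For even m, the energy of a cell,
$$e=\tfrac12(1-3\lambda\sigma)u_m^2+\tfrac\lambda4u_m^4+\tfrac12u_{m+1}^2,$$
has positive coefficients, and $\langle e\rangle_t=\langle e\rangle_0$. Its time derivative is $j_{m+1}-j_{m-1}$, where $j_m=\frac12\{h_m'(u_m),h'_{m+1}(u_{m+1})\}$. By Proposition 4,
$$\frac d{dt}F_t(e)=F_t(j_{m+1})-F_t(j_{m-1}).$$

The average of a polynomial in two neighboring fields is a combination of derivatives at zero of the characteristic function $F_t(e^{i\xi u_m+i\xi'u_{m+1}})$. This function has bounded derivatives of every order. By Proposition 7, it is unchanged under $m\to m+2$ up to a negligible error. Finite differences show that the same holds for its derivatives.

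Hence $F_t(j_{m+1})=F_t(j_{m-1})$. The same argument at t=0 gives $F_0(e)=\langle e\rangle_0$. Therefore $F_t(e)=\langle e\rangle_t$.

Applying Eq. (15) to the three terms of e now forces $\langle u_m^2\rangle_t=\operatorname{Re}F_t(u_m^2)$ on both sublattices. Applying it to $u_m+u_{m'}$ and $u_m-u_{m'}$ then gives
$$\langle\{u_m,u_{m'}\}\rangle_t=\operatorname{Re}F_t(\{u_m,u_{m'}\}),\qquad|m|,|m'|\le\tfrac32T. \tag{16}$$

### Proof of the theorem

Let $\hat g(x)$ be the Fourier coefficients of g. Choose weights $\alpha_m=T^{-1}\alpha(m/T)$, where α is smooth, is supported in [−1,1] and has integral 1. Define
$$Q=\frac12\sum_{m,x}\alpha_m\,\hat g(x)\{u_m,u_{m+x}\}.$$
Each sublattice carries weight 1/2 up to a negligible error, and the terms with $|x|>T/2$ are negligible. Translation invariance, Eq. (16) and $F_t(1)=1$ give, again up to negligible errors,
$$\mathcal E_g(t)=\langle Q\rangle_t=\rho_\ell(Q)+\operatorname{Re}F_t({:}Q{:}).$$
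The Fourier coefficients of gn are $O(x^{-2})$, so $\rho_\ell(Q)=\mathcal E_g(0)+O(\ell^{-2})$. It remains to estimate ${:}Q{:}$ on vectors with a bounded number of quanta.

Its $b^\dagger b$ part has norm at most of order $\max_m|\alpha_m|\lesssim1/T$. Its pair-creation part has the kernel
$$\ell^{-1}\hat\alpha(P)\,g(\theta)f(\theta)f(P-\theta),\qquad\hat\alpha(P)=\sum_m\alpha_me^{imP},$$
and the pair-annihilation part is its adjoint. The squared norm of this kernel is at most of order $\sum\alpha_m^2\lesssim1/T$. Thus $F_t({:}Q{:})=O(T^{-1/2})$, which is Eq. (3).

If g vanishes on the support of ν, then $g(\theta)f(\theta)f(-\theta)=0$. By Eq. (6), the kernel acquires a factor $|\sin(P/2)|$. Its squared norm is then at most of order $\sum(\alpha_{m+1}-\alpha_m)^2\lesssim T^{-3}$. Thus $F_t({:}Q{:})=O(1/T)$, which is Eq. (4). ∎

## VII. Concluding remarks

The packets considered here lie above both classical borders of Ref. [2] by a factor that grows without bound with N. Nevertheless, in the quantum chain they keep their shape almost up to the kinetic time. Kinetic theory predicts that a packet subject to four-phonon collisions transfers an energy of order $\lambda^2t$ per particle. At the end of our time interval this would be $\lambda^\delta$, whereas Eq. (4) gives $\lambda^{2-\delta}$. Crossing these borders therefore does not imply rapid energy sharing.

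The edge $k=\pi/2$ in condition (1) is natural. By Eq. (5), two phonons with the same θ have an umklapp resonance whenever $|\sin\theta|\le|\cos\theta|$. Such a collision can occur spontaneously in the quantum chain, even when the final modes are empty. This is why our argument does not cover the low-frequency packets of the original experiment.

The theorem has other limits. Its constants depend on ν and are not uniform in the classical limit of large occupation numbers, so it does not contain the result of Ref. [12]. It does not include a cubic term in the potential, or the coherent excitation of a single mode studied in Ref. [5]. Finally, it gives only a lower bound on the lifetime. With four-phonon collisions absent, one may expect the packet to last until six-phonon processes act, at times of order $\lambda^{-4}$. Proving this, and proving that equipartition eventually sets in, are left open here.
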